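# Learning Bar Automata by Lockstep Comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Milius, Rot and Urbat showed that every active learner for finite automata, Büchi automata or tree automata yields a learner for the corresponding *bar automata*, whose inputs contain name binders, at no extra cost in queries. We give a short, self-contained proof. Over finite alphabets, α-equivalence is recognized by a deterministic automaton that reads two inputs side by side and is verified by a one-line invariant. Regularity of the target language and the translation of counterexamples then follow from one product construction, for all three kinds of input at once. The original bounds on states, queries and counterexample processing are retained.

## 1 Introduction

In active automata learning, as initiated by Angluin [1], a learner identifies an unknown language by asking membership and equivalence queries. Bar automata bring finite-state methods to an infinite alphabet of names. They are ordinary automata whose letters may bind names and whose languages are read up to renaming of bound names, that is, up to α-equivalence. They have been studied on finite words [12], infinite words [14] and finite trees [10].

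The main theorem of Frank, Milius, Rot and Urbat [7, Thm. 5.2] reduces learning a bar language to learning its restriction to a finite alphabet. The reduction is brief. The work lies in showing that the restriction is regular and that counterexamples can be translated effectively.

For this, [7] develops De Bruijn normal forms separately for strings and trees, with four lemmas on their behaviour under permutations and contexts. It then closes word automata and tree automata under α-equivalence by two *name-dropping* constructions, in which registers may be erased at will. Each is verified by translating runs in both directions, and one direction chooses register contents by inspecting the free names of the unread input.

**Contribution.** We construct an automaton for α-equivalence itself. This *comparator* reads two inputs in lockstep and remembers which names of the first currently mean the same as which names of the second. It is deterministic and does not depend on any bar automaton. Its state is an explicit function of the letters already read, so one invariant proves it correct (Proposition 4.4).

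The comparator has no acceptance condition beyond not getting blocked. Hence a single product construction covers finite words, infinite words and trees, and gives the closure theorem with the original state bound (Theorem 4.6). The learning theorem follows (Theorem 5.1). We need no nominal sets, no renumbering of De Bruijn levels and no guessing of names to drop. The only imported results are the textbook facts in Fact 2.1.

We also prove the bounds of [7] on the cost of processing counterexamples (Proposition 5.3). As a by-product, their test for α-equivalence of ultimately periodic strings takes a few lines (Corollary 4.7).

**Related Work.** The learning algorithm, the search for counterexamples in a closure automaton, and the final case distinction in the proof of Theorem 5.1 are due to Frank et al. [7]. Our closure automaton has essentially their state set, but different transitions and a different proof. Name dropping goes back to Schröder et al. [12] and is also the method of [14, 10] and of recent work on deallocation [9]. Partial injections between registers already occur in the canonical session automata of Bollig et al. [2].

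Our ingredients are familiar from other settings. Pointers to binders are a variant of De Bruijn's notation [3]. Comparing terms while updating a correspondence between their variables is folklore (see e.g. [11]), and Brunet and Silva [4] handle words with binders by a transducer whose states are lists of pairs of names. That letter-to-letter transducers preserve regularity is classical [6]. What we add is the observation that a finite-state form of this comparison can replace the machinery behind the learning theorem.

## 2 Automata and Active Learning

**Inputs.** An *input* over an alphabet $\Gamma$ is a finite word, an infinite word or a finite tree; we fix one of the three kinds throughout. For trees we also fix a finite ranked signature $\Sigma$. A node has a label $\alpha.f$ with $\alpha\in\Gamma$ and $f\in\Sigma$, and the arity of $f$ is its number of children.

We write $x(p)\in\Gamma$ for the letter of $x$ at position $p$. The *shape* of $x$ is what remains when these letters are erased, namely a length or a $\Sigma$-tree. We write $p<q$ if $p$ precedes $q$ in a word or is a proper ancestor of $q$ in a tree. The least position is the *root*.

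An input is *finitely presented* if it is finite or is a word $uv^\omega$ given by the pair $(u,v)$. Its size $|x|$ is the number of positions or $|uv|$, respectively.

**Automata.** Automata are finite and may be non-deterministic, and $L(\mathcal A)$ denotes the accepted language. On words we use NFAs and Büchi automata, with transitions $q\xrightarrow{\alpha}q'$. On trees we write transitions from the root downwards, as $q\xrightarrow{\alpha.f}(q_1,\dots,q_n)$, and a tree is accepted if it has a run with an initial state at the root. These are bottom-up tree automata with the arrows reversed and the final states called initial. Space is counted in memory cells, each holding a state, a letter or a position.

**Fact 2.1** (see [5, 13]).

1. For finitely presented $x$, the language $\{x\}$ is accepted by an automaton $\mathcal A_x$ over the letters of $x$ with at most $|x|+1$ states and $|x|$ transitions: take $x$ itself as a path, lasso or tree.
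2. Two automata with $n$ and $n'$ states have a product with at most $2nn'$ states that accepts the intersection of their languages.
3. One can decide whether $L(\mathcal A)$ is empty and, if not, output a finitely presented member. One searches for a path to a final state, searches for a reachable cycle through a final state, or marks the states that accept some tree. This uses $O(1)$ cells of work space per state and, for finite or infinite words, polynomial time.

**Learning.** A *teacher* for a regular language $K$ answers membership queries "is $x\in K$?" and equivalence queries "is $L(\mathcal H)=K$?". A negative answer to the latter comes with a counterexample in the symmetric difference $L(\mathcal H)\oplus K$. All inputs exchanged are finitely presented.

A learner *learns $K$ with $M$ membership and $E$ equivalence queries* if, whatever correct answers it receives, it reaches a successful equivalence query within these numbers of queries. The bounds may depend on the sizes of the counterexamples it receives.

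## 3 Bar Languages and Automata

Fix a countably infinite set $\mathbb A$ of *names*. Each name $a$ gives a *plain letter* $a$ and a *bar letter* ${\mid}a$. Let $\overline{\mathbb A}$ be the set of all these letters. From now on inputs are over $\overline{\mathbb A}$, and a position carrying a bar letter is a *binder*.

**Definition 3.1.** Let $x$ be a finite input with $x(p)={\mid}a$, and let $c$ be a name that occurs at no position $\ge p$, barred or plain. *Renaming $p$ to $c$* replaces $a$ by $c$ and ${\mid}a$ by ${\mid}c$ at all positions $\ge p$. On finite inputs, *α-equivalence* $\equiv_\alpha$ is the equivalence relation generated by renamings. Two infinite words are α-equivalent if, for every $n$, their prefixes of length $n$ are.

**Remark 3.2.** This is the relation used in [7]. There, a generating step replaces a suffix ${\mid}a\,v$ by ${\mid}b\,u$ if, for fresh $c$, swapping $a,c$ in $v$ and swapping $b,c$ in $u$ give the same result; likewise for subtrees. This says that the two inputs become equal when that binder is renamed to $c$. Thus every such step is a renaming followed by an inverse renaming, and every renaming is such a step.

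**Definition 3.3.** A *bar automaton* is an automaton $\mathcal A$ over a finite alphabet $\Gamma\subseteq\overline{\mathbb A}$. Its *bar language* is
$$L_\alpha(\mathcal A)=\{y : y\equiv_\alpha x\text{ for some }x\in L(\mathcal A)\}.$$
We write $L{\restriction}\Gamma$ for the set of members of $L$ that use only letters from $\Gamma$. The automaton $\mathcal A$ is *closed* if $L(\mathcal A)=L_\alpha(\mathcal A){\restriction}\Gamma$.

An alphabet may contain $a$ without ${\mid}a$, or conversely, and inputs may contain free names.

## 4 Recognizing α-Equivalence

**Pointers.** At any position, a name refers to its most recent binder, or to itself if there is none. We regard positions and names as disjoint sets.

**Definition 4.1.** For an input $x$, a position $p$ and a name $c$, put
$$\mathsf{ref}_x(p,c)=\begin{cases}\text{the greatest }r<p\text{ with }x(r)={\mid}c,&\text{if there is one,}\\ c,&\text{otherwise.}\end{cases}$$
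The *pointer form* $\hat x$ has the shape of $x$, with $\hat x(p)=\bullet$ if $p$ is a binder and $\hat x(p)=\mathsf{ref}_x(p,a)$ if $x(p)=a$. In the second case we say that $p$ *points to* $\hat x(p)$.

**Lemma 4.2.** *For all inputs $x,y$, we have $x\equiv_\alpha y$ iff $\hat x=\hat y$.*

*Proof.* Since $\hat x(p)$ depends only on the letters at positions $\le p$, it suffices to treat finite inputs.

($\Rightarrow$) Rename a binder $p$ from $a$ to $c$. As $c$ did not occur from $p$ on, only the pointer of a plain $a$ at some $q>p$ could change. It points to the last ${\mid}a$ before $q$. That binder lies at a position $\ge p$, so it becomes the last ${\mid}c$ before $q$. Hence the pointer form is unchanged.

($\Leftarrow$) Choose distinct names $c_p$, one for each binder $p$, occurring in neither $x$ nor $y$. In both inputs rename each binder $p$ to $c_p$, smaller positions first. The two results carry ${\mid}c_p$ at every binder $p$, and by ($\Rightarrow$) they have the same pointer form. A position pointing to a binder $r$ then carries $c_r$, and one pointing to a name carries that name. So the two results are equal. ∎

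**The Comparator.** To compare two pointer forms, we only need to know which references agree. This is a bounded amount of information.

**Definition 4.3.** Let $\Gamma,\Delta\subseteq\overline{\mathbb A}$ be finite, and put $P=\Gamma\cap\mathbb A$ and $P'=\Delta\cap\mathbb A$. The *comparator* is the following deterministic automaton over $\Gamma\times\Delta$. Its states are the partial bijections $R\subseteq P\times P'$, and it starts in $R_0=\{(a,a):a\in P\cap P'\}$.

- On $({\mid}a,{\mid}b)$ it deletes all pairs with first component $a$ or second component $b$. It then inserts $(a,b)$, provided that this pair lies in $P\times P'$.
- On a pair of plain letters $(a,b)\in R$ it stays in $R$.
- On every other pair of letters it is blocked.

Given inputs $x$ over $\Gamma$ and $y$ over $\Delta$ of the same shape, it reads the pairs $(x(p),y(p))$ from the root on. In a tree it passes its new state to all children. It *accepts* $(x,y)$ if it is nowhere blocked.

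**Proposition 4.4.** *The comparator accepts $(x,y)$ iff $x\equiv_\alpha y$.*

*Proof.* Whenever the comparator arrives at a position $p$, its state is
$$\{(c,d)\in P\times P' : \mathsf{ref}_x(p,c)=\mathsf{ref}_y(p,d)\}.\tag{$*$}$$
Indeed, at the root every name refers to itself, and plain letters change no reference. After a pair $({\mid}a,{\mid}b)$ at $p$, the name $a$ in $x$ and the name $b$ in $y$ both refer to $p$. All other names keep their references, which differ from $p$. This changes $(*)$ exactly as Definition 4.3 prescribes.

By $(*)$, the comparator can move at $p$ iff $\hat x(p)=\hat y(p)$. So it accepts iff $\hat x=\hat y$, and Lemma 4.2 applies. ∎

**Example 4.5.** Let $\Gamma=\{a,b,{\mid}a,{\mid}b\}$ and $\Delta=\{c,{\mid}c\}$. On the words ${\mid}a\,{\mid}b$ and ${\mid}c\,{\mid}c$, the comparator passes through the states $\emptyset$, $\{(a,c)\}$ and $\{(b,c)\}$. Thus ${\mid}c\,{\mid}c\,c$ is α-equivalent to ${\mid}a\,{\mid}b\,b$ but not to ${\mid}a\,{\mid}b\,a$.

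**Theorem 4.6 (Closure).** *Let $\Gamma,\Delta\subseteq\overline{\mathbb A}$ be finite alphabets with $g$ and $k$ plain letters, respectively. From a bar automaton $\mathcal A$ over $\Gamma$ with $n$ states one can construct an automaton $\mathcal A^\Delta$ over $\Delta$ with at most $n(g+1)^k$ states such that*
$$L(\mathcal A^\Delta)=L_\alpha(\mathcal A){\restriction}\Delta.$$

*Proof.* The states are the pairs $(q,R)$ of a state of $\mathcal A$ and a state of the comparator. Each $R$ is determined by a partial map from $P'$ to $P$, which gives the bound. A pair is initial if $q$ is initial and $R=R_0$; for words, it is final if $q$ is final. For each move $R\xrightarrow{(\alpha,\beta)}R'$ of the comparator, include
$$\begin{aligned}(q,R)&\xrightarrow{\beta}(q',R')&&\text{for each }q\xrightarrow{\alpha}q'&&\text{(words)},\\ (q,R)&\xrightarrow{\beta.f}\big((q_1,R'),\dots,(q_j,R')\big)&&\text{for each }q\xrightarrow{\alpha.f}(q_1,\dots,q_j)&&\text{(trees)}.\end{aligned}$$
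Then $\mathcal A^\Delta$ accepts $y$ iff one can choose a letter $\alpha$ at each position so that the resulting input $x$ is accepted by $\mathcal A$ and $(x,y)$ is accepted by the comparator. By Proposition 4.4 this means $y\in L_\alpha(\mathcal A)$. ∎

In particular, $\mathcal A^\Gamma$ is closed, has the same bar language as $\mathcal A$, and has at most $n(k+1)^k\le n\cdot2^{|\Gamma|(\log|\Gamma|+1)}$ states. This is [7, Thm. 3.14].

The next corollary is not needed for learning. It recovers the decision procedures of [7, Sec. 4].

**Corollary 4.7.** *If $|u|=|u'|$ and $|v|=|v'|>0$, then $uv^\omega\equiv_\alpha u'(v')^\omega$ iff $uvv\equiv_\alpha u'v'v'$. Moreover, α-equivalence of finitely presented inputs is decidable in polynomial time.*

*Proof.* A pass of the comparator over $(v,v')$ inserts a given pair of names, deletes it, or leaves it alone. Which of these happens does not depend on the state. Hence a second pass, if not blocked, ends in the state in which it began, and all later passes repeat it. This proves the first claim.

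Any two ultimately periodic words can be put in this form by taking the maximum of their prefix lengths and the product of their period lengths. Finite inputs are compared by Lemma 4.2. ∎

## 5 Learning Bar Languages

Let $L_{\mathsf T}=L_\alpha(\mathcal A_{\mathsf T})$ for an unknown bar automaton $\mathcal A_{\mathsf T}$ over a known finite alphabet $\Gamma$, as in [7, Sec. 5]. The teacher $\mathsf T$ answers the queries "is $x\in L_{\mathsf T}$?" and "is $L_\alpha(\mathcal H)=L_{\mathsf T}$?". Its counterexamples $w_{\mathsf T}\in L_\alpha(\mathcal H)\oplus L_{\mathsf T}$ are finitely presented but may use letters outside $\Gamma$.

The learner $\mathsf L_{\mathsf{bar}}$ of [7] runs an arbitrary learner $\mathsf L$ for regular languages over $\Gamma$ and forwards all its queries to $\mathsf T$. Answers to membership queries are passed back unchanged. If $\mathsf T$ accepts a hypothesis $\mathcal H$, then $\mathsf L_{\mathsf{bar}}$ outputs $\mathcal H$ and stops. Otherwise it processes the counterexample in two steps.

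- **Step 1.** Find a finitely presented $w$ over $\Gamma$ with $w\equiv_\alpha w_{\mathsf T}$.
- **Step 2.** If $L(\mathcal H)$ contains some $w'\equiv_\alpha w$, return a finitely presented such $w'$ to $\mathsf L$. Otherwise return $w$.

**Theorem 5.1 (Correctness and Query Complexity).** *For finite words, infinite words and finite trees, the language $K=L_{\mathsf T}{\restriction}\Gamma$ is regular, and Steps 1 and 2 can always be carried out effectively. If $\mathsf L$ learns $K$ with $M$ membership and $E$ equivalence queries, then $\mathsf L_{\mathsf{bar}}$ learns a bar automaton for $L_{\mathsf T}$ with at most $M$ membership and $E$ equivalence queries, whichever choices are made in the two steps.*

*Proof.* By Theorem 4.6, $K=L(\mathcal A_{\mathsf T}^\Gamma)$ is regular. By the same theorem, for finitely presented $x$ the automaton $\mathcal A_x^\Gamma$ accepts exactly the inputs over $\Gamma$ that are α-equivalent to $x$.

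The counterexample $w_{\mathsf T}$ lies in the bar language of $\mathcal A_{\mathsf T}$ or of $\mathcal H$, both automata over $\Gamma$. So $\mathcal A_{w_{\mathsf T}}^\Gamma$ accepts some input, and Fact 2.1(3) performs Step 1. Applied to the product of $\mathcal A_w^\Gamma$ and $\mathcal H$, it performs Step 2.

Every answer given to $\mathsf L$ is correct for $K$. This is clear for membership queries. For counterexamples, we use that $L_{\mathsf T}$ is closed under $\equiv_\alpha$:

- If $w_{\mathsf T}\in L_\alpha(\mathcal H)\setminus L_{\mathsf T}$, then Step 2 finds some $w'$, and $w'\in L(\mathcal H)\setminus K$.
- If $w_{\mathsf T}\in L_{\mathsf T}\setminus L_\alpha(\mathcal H)$, then Step 2 finds none, and $w\in K\setminus L(\mathcal H)$.

Hence, unless $\mathsf T$ has accepted an earlier hypothesis, $\mathsf L$ proposes an automaton for $K$ within its query bounds. Since $L(\mathcal A_{\mathsf T})\subseteq K\subseteq L_{\mathsf T}$, the bar language of this automaton is $L_{\mathsf T}$, and $\mathsf T$ accepts it. Each query of $\mathsf L$ costs exactly one query to $\mathsf T$. ∎

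**Remark 5.2.** For finite words and trees, both steps preserve the shape of the counterexample. Bounds that depend on counterexample size, such as those of Angluin's $\mathsf L^*$, therefore hold in terms of the sizes chosen by $\mathsf T$.

The main theorem is now proved. We finish with the cost of the two steps, which covers [7, Props. 5.4 and 5.5]. Part (3) uses the greedy rule known from register allocation [8] and from the symbolic normal forms of [2].

**Proposition 5.3 (Cost of Processing Counterexamples).**

1. *Step 2 runs in deterministic space $O(C\cdot(|w|+1)\cdot h)$, where $h$ is the number of states of $\mathcal H$ and $C=2^{O(|\Gamma|\log|\Gamma|)}$.*
2. *For infinite words, Step 1 runs in time and space $(|w_{\mathsf T}|+1)^{O(|\Gamma|)}$.*
3. *For finite words and trees, Step 1 can be done in time polynomial in $|w_{\mathsf T}|+|\Gamma|$.*

*Proof.* Let $k$ be the number of plain letters in $\Gamma$.

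(1) The product of $\mathcal A_w^\Gamma$ and $\mathcal H$ has at most $2h(|w|+1)(k+1)^k$ states, and its transitions can be generated on demand. Apply Fact 2.1(3).

(2) At most $|w_{\mathsf T}|$ plain letters occur in $w_{\mathsf T}$, so $\mathcal A_{w_{\mathsf T}}^\Gamma$ has at most $(|w_{\mathsf T}|+1)^{k+1}$ states. Apply Fact 2.1(3) again.

(3) Compute the pointer form of $w_{\mathsf T}$. Call a name, or a binder $r<p$, *live* at the binder $p$ if some position $q>p$ points to it. Let $S_p$ consist of the names $c$ that are not live at $p$ and satisfy ${\mid}c\in\Gamma$; if some position points to $p$, require also $c\in\Gamma$. Build $w$ as follows, smaller positions first:

- At a binder $p$, write ${\mid}c$ for some $c\in S_p$ that was not given to a binder live at $p$.
- At any other position, write the name it points to, or the name given to the binder it points to.

No occurrence is captured by an intervening binder, so $w$ has the pointer form of $w_{\mathsf T}$, and $w\equiv_\alpha w_{\mathsf T}$ by Lemma 4.2.

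We know that some $y$ over $\Gamma$ has this pointer form. Every name that is pointed to occurs plain in $y$, and all other letters of $w$ lie in $\Gamma$ by the choice of $S_p$. So $w$ is over $\Gamma$.

It remains to see that $c$ always exists. Suppose that $\ell$ binders are live at $p$. In $y$, these binders and $p$ carry $\ell+1$ distinct names, none of them live at $p$, since otherwise an occurrence beyond $p$ would be captured. Each of these names occurs barred in $y$, and also plain if its binder is pointed to. Hence they all lie in $S_p$. The rule excludes at most $\ell$ members of $S_p$, so a choice remains. ∎

For fixed $\Gamma$, the bound in (2) is polynomial in the size of the counterexample, whereas the bound stated in [7] is exponential.

## 6 Conclusion and Future Work

The learnability of bar automata rests on one fact: between inputs over finite alphabets, α-equivalence is recognized by a deterministic finite automaton that accepts by not getting blocked. Regularity of the target language and the translation of counterexamples both come from a product with this automaton.

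We have not revisited the restart procedure for unknown alphabets [7, Sec. 6], which is built on top of the main theorem. Since the comparator does not interfere with the acceptance condition, it would be natural to try it on infinite trees. Another question is whether it can replace name dropping for automata with explicit deallocation [9].
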